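\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dl}[1]{[#1]\,}
\newcommand{\db}[1]{\overline{[#1]}\,}
\newcommand{\ul}[1]{\underline{#1}\;}

\begin{document}

\title{Tetrahedron equation from twelve pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tetrahedron equation for Sergeev's $R$ operator,
in the form obtained by Inoue, Kuniba and Terashima from quantum cluster algebras.
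The operator consists of four quantum dilogarithms and a monomial part,
and it carries three spectral parameters.
We derive the dilogarithm part of the equation from twelve applications of the
pentagon identity, and the monomial part from a few commutation relations.
No cluster theory and no summation formula beyond the $q$-binomial theorem are needed.
The same calculation applies to the modular double version of $R$.
\end{abstract}

\maketitle

\section{Introduction}

In three-dimensional integrable models, the role of the Yang-Baxter equation
is taken over by Zamolodchikov's tetrahedron equation \cite{Z80}.
For vertex models it reads
\begin{equation}\label{TE}
R_{456}R_{236}R_{135}R_{124}=R_{124}R_{135}R_{236}R_{456},
\end{equation}
where $R_{ijk}$ acts on the components $i,j,k$ of a sixfold tensor product.
Among its solutions, a central place belongs to the Zamolodchikov-Bazhanov-Baxter
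model \cite{Z80,BB92}, its vertex formulation \cite{SMS96},
and the extension of the latter to generic $q$ by Sergeev \cite{S99}.
In the conventions of Inoue, Kuniba and Terashima \cite{IKT24},
Sergeev's solution is
\begin{align}
R_{ijk}&=\Psi_q(\e^{w_k-w_j+\lambda_k})^{-1}\Psi_q(\e^{u_k-w_i})^{-1}\,P_{ijk}\,
\Psi_q(\e^{w_i-u_k+\lambda_i-\lambda_k})\Psi_q(\e^{w_j-w_k+\lambda_j}),
\label{R}\\
P_{ijk}&=\e^{\frac{1}{2\hbar}(u_i-w_i)(w_j-w_k)}\,\rho_{jk}\,
\e^{\frac{\lambda_j-\lambda_k}{2\hbar}(u_k-w_i)}.
\label{P}
\end{align}
Here $\Psi_q$ is the quantum dilogarithm, $u_i,w_i$ are canonical variables,
$\rho_{jk}$ is a transposition, and the $\lambda_i$ are spectral parameters.
The main theorem of \cite{IKT24}, Theorem 4.3 there, asserts that \eqref{R} solves \eqref{TE}.

Several approaches to this fact are available.
At roots of unity, the finite dimensional counterpart of \eqref{R} is treated in \cite{SMS96}
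by summation formulas for matrix elements.
In \cite{S99}, the equation for the adjoint action of $R$ is deduced from the unique
solvability of an auxiliary linear problem. For $R$ itself, it is reported there that
a relation among 24 dilogarithms can be verified by series expansions and
several $q$-resummations.
The proof in \cite{IKT24} starts from a tropical computation of Sun and Yagi \cite{SY22}
on two sequences of 16 mutations of a quiver with 16 vertices.
It lifts this to quantum $Y$-variables by the synchronicity theorems \cite{N21,KN11},
and then removes the adjoint action by a further argument.
It also needs the tetrahedron equation for $P_{ijk}$,
whose long verification is not displayed there.

Our aim is to prove the theorem by a calculation that can be written out in full.
Once the $P_{ijk}$ are moved to the right, the dilogarithm part of \eqref{TE}
takes the form $GM=M'G$, where $M$ and $M'$ come from the two factors
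acting on component $1$.
Four pentagon identities show that $M$ and $M'$ are conjugate
to one and the same product $D$ of just two dilogarithms:
\[
M=L^{-1}DL,\qquad M'=L'DL'^{-1}.
\]
Eight more give a factorization
\[
G=L'KL,
\]
in which every factor of $K$ commutes with $D$.
Hence $GM=L'KDL=L'DKL=M'G$.

The idea of deriving the tetrahedron equation from the pentagon identity is an old one;
see Maillet \cite{M94} and Kashaev and Sergeev \cite{KS98}.
In \cite{KS98} the equation for a special ansatz is reduced to pentagon and ten-term relations.
The work closest to ours in method is that of Kashaev and Volkov \cite[Sec.~2]{KV00}.
They cancel the monomial parts and then apply the pentagon identity repeatedly,
for a solution containing a single dilogarithm; see also \cite{BV15}.
We follow the same scheme.
What we add is the pair of conjugations and the factorization above,
which make it work for four dilogarithms with arbitrary spectral parameters.
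Recently Bazhanov, Kashaev, Mangazeev and Sergeev \cite{BKMS25} have stated that
an analogue of \eqref{R} over self-dual locally compact abelian groups
satisfies the tetrahedron equation as a consequence of the inversion and pentagon relations.
They defer the proof to a sequel, which we have not seen and so cannot compare with ours.

Section \ref{s:qd} fixes the notation and recalls the pentagon identity.
In Section \ref{s:R} we split each side of \eqref{TE}
into a dilogarithm part and a monomial part.
Section \ref{s:TE} compares these parts and proves the theorem.
Section \ref{s:con} contains concluding remarks.
Appendix \ref{app} records the linear substitutions used in Section \ref{s:R}.

\section{$q$-Weyl algebra and quantum dilogarithm}\label{s:qd}

\subsection{Canonical variables}

Let $q=\e^{\hbar}$, and assume that $q$ is not a root of unity.
Let $u_i,w_i$ $(i=1,\ldots,6)$ satisfy
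\[
[u_i,w_j]=2\hbar\,\delta_{ij},\qquad [u_i,u_j]=[w_i,w_j]=0 .
\]
By a \emph{form} we mean an expression $p=\sum_i(m_iu_i+n_iw_i)+\mathrm{const}$.
For two forms we set
\[
\langle p,p'\rangle=\frac{[p,p']}{2\hbar}=\sum_i(m_in'_i-n_im'_i),
\]
and we write $p\to p'$ if $\langle p,p'\rangle=1$.
The exponentials of the forms with $m_i,n_i\in\Z$ span the product of six $q$-Weyl algebras,
in which $\e^{p}\e^{p'}=q^{\langle p,p'\rangle}\e^{p+p'}$.

Suppose that $p_1,\ldots,p_l$ are such forms and are linearly independent modulo constants.
We denote by $\mathcal{A}(p_1,\ldots,p_l)$ the set of formal sums
\[
\sum_{k_1,\ldots,k_l\ge 0}C_{k_1,\ldots,k_l}\,\e^{k_1p_1+\cdots+k_lp_l}
\qquad(C_{k_1,\ldots,k_l}\in\C).
\]
Different $(k_1,\ldots,k_l)$ give different monomials in $\e^{\pm u_i},\e^{\pm w_i}$,
so these sums are formal Laurent series.
They form an algebra, since each coefficient of a product is a finite sum.

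\subsection{Pentagon identity}

The quantum dilogarithm is the power series
\[
\Psi_q(U)=\sum_{n\ge0}\frac{(-qU)^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})},
\]
which equals $\prod_{n\ge0}(1+q^{2n+1}U)^{-1}$ when $|q|<1$.
We abbreviate
\[
[p]=\Psi_q(\e^{p}),\qquad \overline{[p]}=\Psi_q(\e^{p})^{-1}.
\]
Both belong to $\mathcal{A}(p_1,\ldots,p_l)$ whenever $p$ is a nonzero
combination of $p_1,\ldots,p_l$ with coefficients in $\Z_{\ge0}$.
For such $p$ and $p'$ we have two rules:
\begin{alignat}{2}
\dl{p}\dl{p'}&=\dl{p'}\dl{p} &\qquad&\text{if }\langle p,p'\rangle=0,\label{comm}\\
\dl{p}\dl{p'}&=\dl{p'}\dl{p+p'}\dl{p} &&\text{if }p\to p'.\label{pent}
\end{alignat}
The first is clear. The second is the pentagon identity \cite{FV93,FK94},
whose standard proof is as follows.
If $UW=q^2WU$, the $q$-binomial theorem gives $\Psi_q(W+U)=\Psi_q(W)\Psi_q(U)$.
Also $\Psi_q(q^2U)=(1+qU)\Psi_q(U)$ gives $\Psi_q(U)W\Psi_q(U)^{-1}=W+q^{-1}UW$. Therefore
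\[
\Psi_q(U)\Psi_q(W)\Psi_q(U)^{-1}=\Psi_q(W+q^{-1}UW)=\Psi_q(W)\Psi_q(q^{-1}UW),
\]
and \eqref{pent} is the case $U=\e^p$, $W=\e^{p'}$.

We will use \eqref{pent} in the following four arrangements, all for $p\to p'$:
\begin{align}
\dl{p}\dl{p'}\db{p}&=\dl{p'}\dl{p+p'},\tag{a}\label{pa}\\
\db{p'}\dl{p}\dl{p'}&=\dl{p+p'}\dl{p},\tag{b}\label{pb}\\
\dl{p'}\db{p}&=\db{p}\dl{p'}\dl{p+p'},\tag{c}\label{pc}\\
\dl{p}\db{p'}&=\db{p+p'}\db{p'}\dl{p}.\tag{d}\label{pd}
\end{align}
A reference to one of them also covers the relation obtained by inverting both sides.

\section{The operator $R$}\label{s:R}

\subsection{Dilogarithm part and monomial part}

Fix $\lambda_1,\ldots,\lambda_6\in\C$ and put $\lambda_{ij}=\lambda_i-\lambda_j$.
As in \cite{IKT24}, the element $P_{ijk}$ in \eqref{P} lies in the group generated by nonzero scalars,
exponentials of linear and quadratic expressions in the canonical variables,
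and the transpositions $\rho_{jk}$.
Exponentials are multiplied by the Baker-Campbell-Hausdorff formula.
Conjugation by $\rho_{jk}$ exchanges $(u_j,w_j)$ with $(u_k,w_k)$
and leaves the numbers $\lambda_i$ untouched.
We need only two rules in this group:
\begin{equation}\label{rules}
g\,\e^{X}g^{-1}=\e^{gXg^{-1}},\qquad\quad
\e^{X}\e^{Y}=\e^{X+Y+\frac12[X,Y]}\quad\text{if $[X,Y]$ is a scalar}.
\end{equation}

Set $E_{i|jk}=\e^{\frac{1}{2\hbar}(u_i-w_i)(w_j-w_k)}$.
Conjugation by $E_{i|jk}$ adds $w_j-w_k$ to $u_i$ and to $w_i$,
subtracts $u_i-w_i$ from $u_j$, and adds $u_i-w_i$ to $u_k$.
Conjugation by the last factor in \eqref{P} adds $\lambda_{jk}$ to $u_i$ and to $w_k$.
Hence $\tau_{ijk}=\Ad(P_{ijk})$ is the substitution
\begin{equation}\label{tau}
\begin{alignedat}{3}
u_i&\mapsto u_i+w_j-w_k+\lambda_{jk},\qquad&
u_j&\mapsto u_k+u_i-w_i,\qquad&
u_k&\mapsto u_j-u_i+w_i,\\
w_i&\mapsto w_i+w_j-w_k,&
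w_j&\mapsto w_k,&
w_k&\mapsto w_j+\lambda_{jk},
\end{alignedat}
\end{equation}
with the other variables fixed.
Moving $P_{ijk}$ to the right in \eqref{R}, we obtain
\begin{equation}\label{RF}
R_{ijk}=F(T_{ijk})P_{ijk},\qquad F(a,b,c)=\db{a}\db{b}\dl{c}\dl{a},
\end{equation}
where $T_{ijk}=(a_{ijk},b_{ijk},c_{ijk})$ is the triple of forms
\begin{equation}\label{T}
T_{ijk}=(w_k-w_j+\lambda_k,\ \ u_k-w_i,\ \ u_i-u_j+w_j-w_k+\lambda_{ik}).
\end{equation}

\begin{remark}
For $(a,b,c)=T_{ijk}$ we have $b\to a$ and $c\to a$. Hence \eqref{pb} gives
$F(a,b,c)=\db{b}\db{a+b}\dl{a+c}\dl{c}$.
This is the other expression for $R_{ijk}P_{ijk}^{-1}$ in \cite{IKT24},
so what follows covers both.
\end{remark}

\subsection{The two sides of the equation}

Introduce the eight forms
\begin{equation}\label{eight}
\begin{alignedat}{3}
\alpha&=w_6-w_5+\lambda_6,\qquad& x&=u_6-w_4,& y&=u_4-u_5+w_5-w_6+\lambda_{46},\\
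\beta&=w_5-w_3+\lambda_5,& z&=u_5-u_4+w_4-w_2,\qquad& t&=u_2-u_3+w_3-w_5+\lambda_{25},\\
&& v&=u_4-w_1,& r&=u_1-u_2+w_2-w_4+\lambda_{14},
\end{alignedat}
\end{equation}
and the two sums
\[
\gamma=\alpha+y+z=w_4-w_2+\lambda_4,\qquad \delta=\beta+y+z .
\]
Only $v$ and $r$ involve component $1$.
The pairings, read off from \eqref{eight}, are collected in Table \ref{tab}.

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrr}
 &\alpha&\beta&x&y&z&t&v&r\\ \hline
\alpha& 0& 0&-1&-1& 1& 0& 0& 0\\
\beta & 0& 0& 0& 1&-1&-1& 0& 0\\
x     & 1& 0& 0& 0&-1& 0& 1& 0\\
y     & 1&-1& 0& 0& 0& 1& 0&-1\\
z     &-1& 1& 1& 0& 0& 0&-1& 0\\
t     & 0& 1& 0&-1& 0& 0& 0& 1\\
v     & 0& 0&-1& 0& 1& 0& 0& 0\\
r     & 0& 0& 0& 1& 0&-1& 0& 0\\ \hline
\gamma& 0& 0& 0&-1& 1& 1&-1&-1\\
\delta& 0& 0& 1& 1&-1& 0&-1&-1
\end{array}
\]
\caption{The entry in row $p$ and column $p'$ is $\langle p,p'\rangle$.}
\label{tab}
\end{table}

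\begin{lemma}\label{le:T}
The following equalities of triples hold:
\begin{alignat*}{2}
T_{456}&=(\alpha,x,y),& T_{124}&=(\gamma,v,r),\\
\tau_{456}T_{236}&=(\beta,z,t),& \tau_{124}T_{135}&=(\beta,v+z,r+t),\\
\tau_{456}\tau_{236}T_{135}&=(\alpha,v+x,r+y),\qquad&
\tau_{124}\tau_{135}T_{236}&=(\alpha,x,y),\\
\tau_{456}\tau_{236}\tau_{135}T_{124}&=(\delta,v,r),&
\tau_{124}\tau_{135}\tau_{236}T_{456}&=(\beta,z,t).
\end{alignat*}
\end{lemma}

\begin{proof}
Substitute \eqref{tau} into \eqref{T}. All intermediate triples are listed in Appendix \ref{app}.
\end{proof}

Inserting \eqref{RF} into \eqref{TE} and moving every $P_{ijk}$ to the right therefore gives
\begin{equation}\label{sides}
\begin{split}
R_{456}R_{236}R_{135}R_{124}&=GM\cdot P_{456}P_{236}P_{135}P_{124},\\
R_{124}R_{135}R_{236}R_{456}&=M'G\cdot P_{124}P_{135}P_{236}P_{456},
\end{split}
\end{equation}
where
\begin{equation}\label{GM}
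\begin{split}
G&=F(\alpha,x,y)\,F(\beta,z,t),\\
M&=F(\alpha,v+x,r+y)\,F(\delta,v,r),\\
M'&=F(\gamma,v,r)\,F(\beta,v+z,r+t).
\end{split}
\end{equation}

The eight forms \eqref{eight} are linearly independent modulo constants.
Indeed, $w_1,u_1,u_6,u_3$ occur only in $v,r,x,t$, respectively.
Among the remaining four forms, $w_2$ occurs only in $z$ and $w_3$ only in $\beta$,
and $y,\alpha$ are independent.
Thus $G$, $M$ and $M'$ lie in the algebra
\[
\mathcal{A}=\mathcal{A}(\alpha,\beta,x,y,z,t,v,r).
\]
In particular, each side of \eqref{TE} is a well-defined formal Laurent series
times a group element. This is the sense in which \eqref{TE} is understood in \cite{IKT24}.
We will show that the two series agree and that the two group elements agree.

\section{Tetrahedron equation}\label{s:TE}

\subsection{Monomial part}

\begin{proposition}\label{pr:P}
$P_{456}P_{236}P_{135}P_{124}=P_{124}P_{135}P_{236}P_{456}$.
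\end{proposition}

\begin{proof}
We first treat $Q_{ijk}=E_{i|jk}\rho_{jk}$, which is $P_{ijk}$ at $\lambda_1=\cdots=\lambda_6=0$.
Moving the transpositions to the right, we find
\begin{align*}
Q_{456}Q_{236}Q_{135}Q_{124}&=(E_{4|56}E_{2|35})(E_{1|56}E_{1|24})\,\rho_{24}\rho_{36},\\
Q_{124}Q_{135}Q_{236}Q_{456}&=(E_{1|24}E_{1|35})(E_{4|56}E_{2|35})\,\rho_{24}\rho_{36}.
\end{align*}
Conjugation by $E_{4|56}E_{2|35}$ adds $w_5-w_6$ to $w_4$ and $w_3-w_5$ to $w_2$,
and it fixes $u_1,w_1,w_5,w_6$.
So it sends $(u_1-w_1)(w_5-w_6+w_2-w_4)$ to $(u_1-w_1)(w_2-w_4+w_3-w_5)$,
that is, $E_{1|56}E_{1|24}$ to $E_{1|24}E_{1|35}$.
Hence the two products are equal. Denote them by $Q$.

For a form $p$, let $p^\circ$ be $p$ without its constant term, and put
$\theta(p)=\e^{-p^\circ/2\hbar}$.
Since $\Ad(Q_{ijk})$ sends $u_k-w_i$ to $-c_{ijk}^\circ$, we have
$P_{ijk}=\theta(\lambda_{jk}c_{ijk})\,Q_{ijk}$.
Move the $Q_{ijk}$ to the right, using the third entries in Lemma \ref{le:T} at $\lambda_1=\cdots=\lambda_6=0$.
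This yields
\begin{align*}
P_{456}P_{236}P_{135}P_{124}&=
\theta(\lambda_{56}y)\,\theta(\lambda_{36}t)\,\theta(\lambda_{35}(r+y))\,\theta(\lambda_{24}r)\,Q,\\
P_{124}P_{135}P_{236}P_{456}&=
\theta(\lambda_{24}r)\,\theta(\lambda_{35}(r+t))\,\theta(\lambda_{36}y)\,\theta(\lambda_{56}t)\,Q.
\end{align*}
Now $\lambda_{36}=\lambda_{35}+\lambda_{56}$ and
$\langle t,r+y\rangle=\langle y,r+t\rangle=0$.
With $J=\theta(\lambda_{56}y)\theta(\lambda_{56}t)$, the right-hand sides thus become
\[
J\;\theta(\lambda_{35}(r+y+t))\;\theta(\lambda_{24}r)\;Q
\qquad\text{and}\qquad
\theta(\lambda_{24}r)\;\theta(\lambda_{35}(r+y+t))\;J\;Q .
\]
They coincide, because $J$ is a scalar multiple of $\theta(\lambda_{56}(y+t))$
and $\langle r,y+t\rangle=0$.
\end{proof}

\subsection{Dilogarithm part}

Define four elements of $\mathcal{A}$ by
\begin{alignat*}{2}
L&=\db{x}\dl{y}\dl{\alpha}\dl{\delta},\qquad&
D&=\db{v}\dl{r},\\
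L'&=\db{\gamma}\db{\beta}\db{z}\dl{t},\qquad&
K&=\db{\alpha}\db{x+z}\dl{y+t}\dl{\beta}.
\end{alignat*}
In the next two proofs, an equality with a label applies the pentagon identity once to each
underlined fragment. The label gives the arrangement used and the pair $p\to p'$.
An equality without a label only inserts a definition or reorders factors
that commute by \eqref{comm} and Table \ref{tab}.

\begin{lemma}\label{le:conj}
$M=L^{-1}DL$ and $M'=L'DL'^{-1}$.
\end{lemma}

\begin{proof}
The form $\alpha$ commutes with $\delta,v,r$, and $\delta$ commutes with $v+x$ and $r+y$.
Moreover $\langle v,r+y\rangle=0$. Hence
\begin{align*}
M&=\db{\delta}\db{\alpha}\ul{\db{v+x}\db{v}}\ul{\dl{r+y}\dl{r}}\dl{\alpha}\dl{\delta}\\
&=\db{\delta}\db{\alpha}\cdot\dl{x}\db{v}\db{x}\cdot\db{y}\dl{r}\dl{y}\cdot\dl{\alpha}\dl{\delta}
&&\text{\eqref{pa} $x\to v$,\quad \eqref{pb} $r\to y$}\\
&=\db{\delta}\db{\alpha}\db{y}\dl{x}\cdot\db{v}\dl{r}\cdot\db{x}\dl{y}\dl{\alpha}\dl{\delta}
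=L^{-1}DL.
\end{align*}
Likewise $\beta$ commutes with $\gamma,v,r$, and $\gamma$ commutes with $v+z$ and $r+t$.
Moreover $\langle r,v+z\rangle=0$. Hence
\begin{align*}
M'&=\db{\gamma}\db{\beta}\ul{\db{v}\db{v+z}}\ul{\dl{r}\dl{r+t}}\dl{\beta}\dl{\gamma}\\
&=\db{\gamma}\db{\beta}\cdot\db{z}\db{v}\dl{z}\cdot\dl{t}\dl{r}\db{t}\cdot\dl{\beta}\dl{\gamma}
&&\text{\eqref{pb} $v\to z$,\quad \eqref{pa} $t\to r$}\\
&=\db{\gamma}\db{\beta}\db{z}\dl{t}\cdot\db{v}\dl{r}\cdot\db{t}\dl{z}\dl{\beta}\dl{\gamma}
=L'DL'^{-1}. &&\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{le:fact}
$G=L'KL$.
\end{lemma}

\begin{proof}
We start from \eqref{GM} with the two middle factors $[\alpha]$ and $\overline{[\beta]}$ exchanged:
\begin{align*}
G&=\db{\alpha}\db{x}\ul{\dl{y}\db{\beta}}\ul{\dl{\alpha}\db{z}}\dl{t}\dl{\beta}\\
&=\db{\alpha}\db{x}\cdot\db{\beta}\dl{y}\dl{y+\beta}\cdot\db{z+\alpha}\db{z}\dl{\alpha}\cdot\dl{t}\dl{\beta}
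&&\text{\eqref{pc} $\beta\to y$,\quad \eqref{pd} $\alpha\to z$}\\
&=\db{\alpha}\db{x}\db{\beta}\ul{\dl{y}\db{z+\alpha}}\ul{\dl{y+\beta}\db{z}}\dl{\alpha}\dl{t}\dl{\beta}\\
&=\db{\alpha}\db{x}\db{\beta}\cdot\db{\gamma}\db{z+\alpha}\dl{y}\cdot\db{z}\dl{y+\beta}\dl{\delta}
\cdot\dl{\alpha}\dl{t}\dl{\beta}
&&\text{\eqref{pd} $y\to z+\alpha$,\quad \eqref{pc} $z\to y+\beta$}\\
&=\db{\gamma}\db{\beta}\ul{\db{\alpha}\db{z+\alpha}}\db{x}\db{z}\dl{y}\dl{t}
\ul{\dl{y+\beta}\dl{\beta}}\dl{\alpha}\dl{\delta}\\
&=\db{\gamma}\db{\beta}\db{z}\db{\alpha}\ul{\dl{z}\db{x}\db{z}}\ul{\dl{y}\dl{t}\db{y}}
\dl{\beta}\dl{y}\dl{\alpha}\dl{\delta}
&&\text{\eqref{pb} $\alpha\to z$,\quad \eqref{pb} $\beta\to y$}\\
&=\db{\gamma}\db{\beta}\db{z}\db{\alpha}\cdot\db{x+z}\db{x}\cdot\dl{t}\dl{y+t}
\cdot\dl{\beta}\dl{y}\dl{\alpha}\dl{\delta}
&&\text{\eqref{pa} $z\to x$,\quad \eqref{pa} $y\to t$}\\
&=\db{\gamma}\db{\beta}\db{z}\dl{t}\cdot\db{\alpha}\db{x+z}\dl{y+t}\dl{\beta}
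\cdot\db{x}\dl{y}\dl{\alpha}\dl{\delta}=L'KL.
\end{align*}
Here are the commutations used.
The third line uses $\langle y+\beta,z+\alpha\rangle=0$.
In the fifth line, $\gamma$ passes $\beta,x,\alpha$; $\beta$ passes $x,\alpha$; $x$ passes $z+\alpha$;
$y$ passes $z$; $t$ passes $\alpha,\delta,y+\beta$; and the mutually commuting
$\delta,\alpha,\beta$ are reversed.
In the last line, $t$ passes $x,x+z,\alpha$, and $x$ passes $y+t,\beta$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Suppose that $q$ is not a root of unity, and let $\lambda_1,\ldots,\lambda_6\in\C$ be arbitrary.
Then the operators $R_{ijk}=R(\lambda_i,\lambda_j,\lambda_k)_{ijk}$ defined by
\eqref{R} and \eqref{P} satisfy
\[
R_{456}R_{236}R_{135}R_{124}=R_{124}R_{135}R_{236}R_{456}.
\]
\end{theorem}

\begin{proof}
By \eqref{sides} and Proposition \ref{pr:P}, it suffices to show that $GM=M'G$.
According to Table \ref{tab}, each of $\alpha$, $x+z$, $y+t$, $\beta$ commutes with both $v$ and $r$.
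Hence $KD=DK$, and Lemmas \ref{le:conj} and \ref{le:fact} give
\[
GM=L'KL\cdot L^{-1}DL=L'KDL=L'DKL=L'DL'^{-1}\cdot L'KL=M'G.\qedhere
\]
\end{proof}

\begin{remark}[Modular double]\label{re:md}
The calculation depends on $[p]$ only through \eqref{comm}, \eqref{pent}
and the rule $P_{ijk}[p]P_{ijk}^{-1}=[\tau_{ijk}p]$.
It therefore also proves \eqref{TE} for the modular double $R$ reviewed in
\cite[Sec.~5.2]{IKT24}, where it is attributed to Sergeev, in the unitary regime.
To see this, take $\bb>0$, $\hbar=\pi\ii\bb^2$ and real $\lambda_i$.
Let $u_i,w_i$ act as self-adjoint operators on $L^2(\R^6)$ in the Schr\"odinger representation.
For a real form $p$, redefine $[p]=\Phi_\bb(p/2\pi\bb)^{-1}$, where
\[
\Phi_\bb(\xi)=\exp\left(\frac14\int_{\R+\ii0}
\frac{\e^{-2\ii\xi s}}{\sinh(s\bb)\sinh(s/\bb)}\frac{ds}{s}\right).
\]
All $[p]$ and $P_{ijk}$ are then unitary, and the instances of \eqref{rules} and \eqref{comm}
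used above hold by the Weyl relations and the spectral theorem.
For a self-adjoint Heisenberg pair with $[X,Y]=1/2\pi\ii$ one has
$\Phi_\bb(X)\Phi_\bb(Y)=\Phi_\bb(Y)\Phi_\bb(X+Y)\Phi_\bb(X)$ \cite{FKV01}.
Taking $X=p'/2\pi\bb$, $Y=p/2\pi\bb$ and inverting both sides gives \eqref{pent}.
So \eqref{TE} holds as an equality of unitary operators on $L^2(\R^6)$.
\end{remark}

\section{Conclusion}\label{s:con}

We have derived the tetrahedron equation for \eqref{R} from the pentagon identity,
used four times in Lemma \ref{le:conj} and eight times in Lemma \ref{le:fact}.
The relation $GM=M'G$ is the identity between two products of 16 dilogarithms
in \cite[Th.~3.9]{IKT24} for the signs $(-,-,+,+)$, written in the canonical variables.
Its dependence on component $1$ can be concentrated in the two dilogarithms of $D$.
What remains is the factorization of $G$, which involves only the six forms
$\alpha,\beta,x,y,z,t$.
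It would be interesting to know whether the three-dimensional reflection equation
admits a similar reduction.

\appendix

\section{Substitutions for Lemma \ref{le:T}}\label{app}

The equalities $T_{456}=(\alpha,x,y)$ and $T_{124}=(\gamma,v,r)$ are immediate
from \eqref{T} and \eqref{eight}.
In checking the others it is convenient to note that
$\tau_{ijk}(u_i-w_i)=u_i-w_i+\lambda_{jk}$.
For the left column of Lemma \ref{le:T} we have
\begin{align*}
T_{236}={}&(w_6-w_3+\lambda_6,\ \ u_6-w_2,\ \ u_2-u_3+w_3-w_6+\lambda_{26})\\
\xmapsto{\tau_{456}}{}&(\beta,\ z,\ t),\\[2mm]
T_{135}={}&(w_5-w_3+\lambda_5,\ \ u_5-w_1,\ \ u_1-u_3+w_3-w_5+\lambda_{15})\\
\xmapsto{\tau_{236}}{}&(w_5-w_6+\lambda_5,\ \ u_5-w_1,\ \ u_1-u_2-u_6+w_2+w_6-w_5+\lambda_{15})\\
\xmapsto{\tau_{456}}{}&(\alpha,\ v+x,\ r+y),\\[2mm]
T_{124}={}&(\gamma,\ v,\ r)\\
\xmapsto{\tau_{135}}{}&(\gamma,\ \ v+w_5-w_3,\ \ r+w_3-w_5+\lambda_{35})\\
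\xmapsto{\tau_{236}}{}&(\gamma+w_6-w_3,\ \ v+w_5-w_6,\ \ r+w_6-w_5-\lambda_{56})\\
\xmapsto{\tau_{456}}{}&(\gamma-\alpha+\beta,\ v,\ r)=(\delta,\ v,\ r).
\end{align*}
For the right column we have
\begin{align*}
T_{135}\xmapsto{\tau_{124}}{}&(\beta,\ \ u_5-w_1-w_2+w_4,\ \
u_1-u_3+w_2-w_4+w_3-w_5+\lambda_{15}+\lambda_{24})\\
={}&(\beta,\ v+z,\ r+t),\\[2mm]
T_{236}\xmapsto{\tau_{135}}{}&(\alpha,\ \ u_6-w_2,\ \ u_2-u_1+w_1-u_5+w_5-w_6+\lambda_{26})\\
\xmapsto{\tau_{124}}{}&(\alpha,\ x,\ y),\\[2mm]
T_{456}\xmapsto{\tau_{236}}{}&(w_3-w_5+\lambda_3,\ \ u_3-u_2+w_2-w_4,\ \ u_4-u_5+w_5-w_3+\lambda_{43})\\
\xmapsto{\tau_{135}}{}&(\beta,\ \ u_1-w_1+u_5-u_2+w_2-w_4,\ \ u_1-w_1+u_4-u_3+w_3-w_5+\lambda_{45})\\
\xmapsto{\tau_{124}}{}&(\beta,\ z,\ t).
\end{align*}

\end{document}
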